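\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Higher integrability for the Navier--Stokes equations]{Local kinetic energy and higher integrability for the Navier--Stokes equations: a short $L^2$ proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider weak solutions of the incompressible Navier--Stokes equations whose scaled local kinetic energy is bounded by $M$.
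We give a short proof of the theorem of Choe and Yang that the velocity gradient is then locally in $L^{2+\delta}$, with their constants.
The proof is one energy estimate with a slowly increasing Fourier weight.
It needs neither Gehring's lemma, nor singular integrals in $L^p$, nor maximal regularity.
It also raises the admissible $\delta$ from order $M^{-5/9}$ to order $M^{-1/2}$.
As an application, the Hausdorff dimension and the local Minkowski dimension of the singular set are less than one.

\noindent{\bf keywords:} Navier--Stokes equations, Higher integrability, Morrey condition, Singular set
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

This paper concerns the integrability of the gradient of weak solutions to the Navier--Stokes equations
\begin{equation}
\label{E11}
\begin{split}
(\partial_t-\Delta)v+v\cdot\nabla v+\nabla p&=0\\
\divg v&=0
\end{split}
\end{equation}
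in $\Omega_T=\R^3\times(0,T)$, where $v$ is the velocity and $p$ is the pressure.
For $z=(x,t)$ we write $B(x,r)$ for the open ball of radius $r$ about $x$, and
\[Q(z,r)=B(x,r)\times(t-r^2,t+r^2).\]
The remaining definitions are collected in Section \ref{S2}.

The solutions constructed by Leray \cite{L} have a square integrable gradient.
For suitable weak solutions, Caffarelli--Kohn--Nirenberg \cite{CKN} deduced from this that the singular set has Hausdorff dimension at most one.
Solutions in $L^\infty(0,T;L^3)$ are regular by the theorem of Escauriaza--Seregin--\v{S}ver\'ak \cite{ESS}, and it is natural to ask what weaker scale invariant bounds imply.
Under a $BMO^{-1}$ bound, Seregin \cite{Se} found a reverse H\"older inequality containing the pressure.
Burczak--Seregin \cite{BS} used it to show that $|\nabla v|^2$ is locally in $L\log L$; see also Phan \cite{P} for related linear systems.
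Choe--Yang \cite{CY} obtained a gain of a power from a bound on the scaled local kinetic energy.
Their argument passes through a mean free local energy inequality, a three-term pressure decomposition on every cylinder, an iteration lemma, and the Giaquinta--Modica form of Gehring's lemma.

The simplest earlier argument that we know is due to Barker \cite{B}; see also Barker--Wang \cite{BW}.
It treats solutions bounded by $N$ in the weak Lebesgue space $L^{3,w}$, up to their first blow-up time, and gives $\nabla v\in L^{2+c/N}$.
Barker avoids Gehring's lemma by testing the equation with $|v|^{q-2}v$ for $q$ close to $2$.
He then uses Calder\'on--Zygmund estimates in Lebesgue and Lorentz spaces, Lorentz interpolation, and maximal $L^p$ regularity for the heat equation.

We prove the full theorem of Choe and Yang using only Plancherel's theorem and the inequalities of H\"older and Sobolev.
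The solution is not assumed to be smooth or suitable.
In the following statement, \eqref{E13} is \cite[Theorem 1]{CY}, and \eqref{E14} is the stronger estimate from which we derive it.

\begin{thm}
\label{T11}
There are absolute constants $C,C_0,C_1>1$ with the following property.
Let $M\ge1$, and let $v$ be a weak solution of \eqref{E11} such that
\begin{equation}
\label{E12}
\operatorname*{ess\,sup}_{|\tau-t|<R^2}R^{-1}\int_{B(x,R)}|v(y,\tau)|^2dy\le M
\qquad\text{whenever }Q((x,t),R)\subset\Omega_T.
\end{equation}
Put $\delta_0=2/(CM^{5/9}-1)$.
If $Q(z,2)\subset\Omega_T$ and $0\le\delta<\delta_0$, then
\begin{equation}
\label{E13}
\norm{\nabla v}_{L^{2+\delta}(Q(z,1))}
\le\Big(1+\frac\delta2-\frac\delta2CM^{5/9}\Big)^{-1}\big(\norm{\nabla v}_{L^2(Q(z,2))}+1\big).
\end{equation}
Moreover, the number $s=1/(2C_0\sqrt M)$ satisfies $\delta_0\le s<1/2$, and
\begin{equation}
\label{E14}
\int_{Q(z,1)}|\nabla v|^{2+s}\le C_1M^{3/2}\big(\norm{\nabla v}_{L^2(Q(z,2))}+1\big)^2.
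\end{equation}
\end{thm}

Let $\cS$ be the set of points of $\Omega_T$ that have no neighbourhood on which $v$ is essentially bounded.
Together with the standard regularity criterion, the same proof bounds the size of $\cS$.

\begin{thm}
\label{T12}
Let $v$ be a weak solution satisfying \eqref{E12}, and let $s$ be as in Theorem \ref{T11}.
Then, for every compact set $F\subset\Omega_T$,
\[\dim_\cH(\cS)\le1-2s,\qquad\overline{\dim}_\cM(\cS\cap F)\le1-2s.\]
This applies to every weak solution with $\norm{v}_{L^\infty(0,T;L^{3,w})}\le N$, with $M=\max\{1,7N^2\}$.
\end{thm}

Since
\[1-2s\le1-2\delta_0\le\frac{9-18\delta_0}{7-6\delta_0},\]
this contains the bounds of \cite[Theorems 2 and 3]{CY}.
In that paper $\cS$ is regarded as compact, in which case one takes $F=\cS$.

The proof of Theorem \ref{T11} runs as follows.
We cut off $v$ once, at unit scale, and weight the energy at frequency $2^k$ by $4^{sk}$.
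Transport is skew-symmetric, so it only exchanges energy between frequencies, and only \emph{differences} of weights enter the energy balance.
By \eqref{E12}, the exchange between frequencies $2^j$ and $2^k$, measured against the dissipation, is at most of order $\sqrt M\,2^{-|j-k|}$.
Transport therefore costs a fraction of order $s\sqrt M$ of the weighted dissipation, and it is absorbed when $s$ is small.
This gives $v\in L^2_tH^{1+s}_x$ locally.
A second use of \eqref{E12} turns the extra derivative into extra integrability.

Several ingredients have earlier sources.
Barker \cite{B} used a small exponent to offset a large critical norm in this problem.
The decay of the energy exchange between distant frequencies is familiar from Cheskidov--Constantin--Friedlander--Shvydkoy \cite{CCFS}, and weighted dyadic energies were used by Cheskidov--Shvydkoy \cite{CS} under a smallness condition.
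Inequality \eqref{E32} is a case of Lemari\'e-Rieusset's description of Morrey spaces as multiplier spaces \cite{LR}.
Lemma \ref{T32} is a refined Sobolev inequality of G\'erard--Meyer--Oru type \cite{GMO}, proved by the usual splitting argument \cite[Chapter 1]{BCD}.
Both are proved in full below.
The passage from extra regularity to dimension bounds is also known; see Robinson--Sadowski \cite{RS} and Wang--Wu \cite{WW}.
Our contribution is to obtain the small factor from skew-symmetry, in Lemma \ref{T31}, which keeps the whole energy estimate in $L^2$.

\section{Preliminaries}
\label{S2}

We fix here the class of solutions, the two notions of dimension, and some notation.

\begin{defn}[Weak solutions]
A weak solution is a vector field
\[v\in L^\infty(0,T;L^2(\R^3))\cap L^2(0,T;H^1(\R^3))\]
that satisfies \eqref{E11} in the sense of distributions with $p=R_iR_j(v_iv_j)$.
Here repeated indices are summed, and $R_iR_j=\partial_i\partial_j(-\Delta)^{-1}$ is the Fourier multiplier with symbol $-\xi_i\xi_j/|\xi|^2$.
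\end{defn}

For almost every $t$ we have $v(t)\in H^1\subset L^4$, so $p(t)$ is well defined in $L^2$.
The class includes the Leray--Hopf solutions.
It also includes the suitable weak solutions of \cite{CY}, whose pressure lies in $L^{3/2}(\Omega_T)$.
Indeed, at almost every time that pressure differs from $R_iR_j(v_iv_j)$ by a harmonic function in $L^{3/2}+L^2$, and such a function is zero.

\begin{defn}[Parabolic dimensions]
For $S\subset\R^3\times\R$, the Hausdorff dimension $\dim_\cH(S)$ is the infimum of those $\alpha>0$ for which $S$ has countable coverings by cylinders $Q(z_j,r_j)$ with $\sum r_j^\alpha$ arbitrarily small.
If $S$ is bounded and $N(S;r)$ is the least number of cylinders of radius $r$ that cover it, its upper Minkowski dimension is
\[\overline{\dim}_\cM(S)=\limsup_{r\to0}\frac{\log N(S;r)}{\log(1/r)}.\]
\end{defn}

\begin{nota}
\leavevmode
\begin{itemize}
\item
$X\lesssim Y$ means $X\le cY$ with an absolute constant $c$. In particular, $c$ does not depend on $M$, $s$ or the integer $n$ introduced below.
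\item
$B_r=B(0,r)$, $Q_r=Q(0,r)$ and $K=\sqrt M$.
\item
$\norm{\cdot}_q$ is the norm of $L^q(\R^3)$, and $\norm{g}_{L^{3,w}}=\sup_{h>0}h\,|\{|g|>h\}|^{1/3}$.
\item
$\ip{\cdot}{\cdot}$ is the inner product of $L^2(\R^3)$, or the pairing of $H^{-1}$ with $H^1$.
\item
$\norm{g}_{H^\sigma}=\norm{(1+|\xi|^2)^{\sigma/2}\hat g}_2$, where $\hat g$ is the unitary Fourier transform in $x$.
\end{itemize}
\end{nota}

\section{Auxiliary lemmas}
\label{S3}

Both lemmas concern time independent vector fields that satisfy
\begin{equation}
\label{E31}
\sup_{x\in\R^3}\int_{B(x,r)}|g|^2dy\le K^2r
\end{equation}
for a range of radii $r$.

For $u\in L^2(\R^3)$ and $k=0,1,2,\dots$, define $u_k$ by restricting $\hat u$ to the set
\[2^k\le(1+|\xi|^2)^{1/2}<2^{k+1}.\]
Given $0<s\le1/2$ and $n\in\N$, put
\[w_k=4^{s\min\{k,n\}},\qquad Wu=\sum_kw_ku_k,\qquad\cD(u)=\sum_kw_k4^k\norm{u_k}_2^2.\]
The truncation at $n$ makes $W$ bounded on $H^1$ and $\cD$ finite there.

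\begin{lem}
\label{T31}
There is an absolute constant $C_0>1$ such that, if $g\in H^1(\R^3)$ is divergence free and satisfies \eqref{E31} for $0<r\le1$, then
\[|\ip{g\cdot\nabla u}{Wu}|\le C_0Ks\,\cD(u)\qquad\text{for all }u\in H^1(\R^3).\]
\end{lem}

\begin{proof}
Tile $\R^3$ by cubes $I$ of side $r=2^{-j}$.
Each cube lies in a ball of radius $r$.
By \eqref{E31} and the rescaled embedding $H^2(I)\subset L^\infty(I)$,
\[\int|g|^2|\nabla u_j|^2dx\le K^2r\sum_I\sup_I|\nabla u_j|^2
\lesssim K^2r^{-2}\sum_{m=0}^2r^{2m}\norm{\nabla^{m+1}u_j}_2^2.\]
Since $|\xi|\le2/r$ on the support of $\hat u_j$, this gives
\begin{equation}
\label{E32}
\norm{g\cdot\nabla u_j}_2\lesssim K4^j\norm{u_j}_2.
\end{equation}

The form $(u,u')\mapsto\ip{g\cdot\nabla u}{u'}$ is continuous on $H^1\times H^1$ because $g\in L^3$, and it is skew-symmetric because $\divg g=0$.
Expanding and pairing the terms $(j,k)$ and $(k,j)$, we find
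\[\ip{g\cdot\nabla u}{Wu}=\sum_{j<k}(w_k-w_j)\ip{g\cdot\nabla u_j}{u_k}.\]
For $k=j+m$ we have $1\le w_k/w_j\le4^{sm}$, and hence
\[0\le\frac{w_k-w_j}{\sqrt{w_jw_k}}\le2^{sm}-2^{-sm}\le2sm\,2^{m/2}.\]
Put $d_k=\sqrt{w_k}\,2^k\norm{u_k}_2$, so that $\cD(u)=\sum d_k^2$.
Then \eqref{E32} and the Cauchy--Schwarz inequality yield
\begin{align*}
|\ip{g\cdot\nabla u}{Wu}|
&\lesssim K\sum_{j<k}\frac{w_k-w_j}{\sqrt{w_jw_k}}\,2^{j-k}d_jd_k\\
&\lesssim Ks\sum_{m\ge1}m2^{-m/2}\sum_jd_jd_{j+m}\lesssim Ks\,\cD(u).\qedhere
\end{align*}
\end{proof}

The second lemma converts derivatives into integrability.

\begin{lem}
\label{T32}
If $0\le s\le1/2$ and $g\in H^{1+s}(\R^3)$ satisfies \eqref{E31} for all $r>0$, then
\[\int|g|^{4+2s}dx\lesssim K^{2+2s}\norm{g}_{H^{1+s}}^2,\qquad
\int|\nabla g|^{2+s}dx\lesssim K^s\norm{g}_{H^{1+s}}^2.\]
\end{lem}

\begin{proof}
Let $(h,a,\sigma)$ be either $(g,1,1+s)$ or $(\nabla g,2,s)$.
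The case $\sigma=0$ is trivial, so assume $\sigma>0$.
Fix a radial $\rho\in C_0^\infty(B_1)$ with integral one, and put $\rho_r=r^{-3}\rho(\cdot/r)$.
By \eqref{E31} and the Cauchy--Schwarz inequality, $|\rho_r*h|\le cKr^{-a}$ with an absolute constant $c$.
Thus $|h|\le2|h-\rho_r*h|$ wherever $|h|>2cKr^{-a}$.
Since the first moments of $\rho$ vanish, Plancherel's theorem gives
\[\int_{\{|h|>2cKr^{-a}\}}|h|^2dx\lesssim\int\min\{1,r^4|\xi|^4\}\,|\hat h|^2d\xi.\]
Multiply by $2\sigma r^{-2\sigma-1}$ and integrate over $0<r<\infty$.
The result is
\[\int|h|^2\Big(\frac{|h|}{2cK}\Big)^{2\sigma/a}dx
\lesssim\frac2{2-\sigma}\int|\xi|^{2\sigma}|\hat h|^2d\xi\le4\norm{g}_{H^{1+s}}^2.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{T11}}
\label{S4}

Translate $z$ to the origin, so that $v$ is defined on $\R^3\times(-4,4)$.
Apply \eqref{E12} to a countable dense family of cylinders.
It shows that, for almost every $t\in(-4,4)$, the field $v(t)$ satisfies \eqref{E31} for $0<r\le2$.
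The product of $v(t)$ with a cutoff function supported in $B_2$ then satisfies \eqref{E31} for all $r>0$.
Here and below, cutoff functions take values in $[0,1]$.
Put
\[E(t)=K+\norm{\nabla v(t)}_{L^2(B_2)},\qquad Y=\norm{\nabla v}_{L^2(Q_2)}+1,\]
so that $\norm{v(t)}_{H^1(B_2)}\lesssim E(t)$ and $\int_{-4}^4E^2dt\lesssim K^2Y^2$.
The proof has four steps.

\begin{enumerate}[\bf Step 1)]
\item
We bound the quadratic terms in $L^2$.
Fix a cutoff function $\chi\in C_0^\infty(B_2)$ equal to $1$ on $B_{7/4}$.
Write $p=p_1+p_2$, where
\[p_1=R_iR_j(\chi^2v_iv_j),\qquad p_2=R_iR_j((1-\chi^2)v_iv_j).\]
Plancherel's theorem and Lemma \ref{T32} with $s=0$ give
\[\norm{p_1}_2\lesssim\norm{\chi v}_4^2\lesssim KE.\]
For $x\in B_{3/2}$, we differentiate the Newtonian kernel and sum \eqref{E31} over unit cubes to get
\[|\nabla p_2(x,t)|\lesssim\int_{|y|\ge7/4}\frac{|v(y,t)|^2}{|x-y|^4}dy
\lesssim K^2\sum_{m\in\Z^3}(1+|m|)^{-4}\lesssim K^2.\]
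Hence the pressure $q=p-p_2(0,t)$, which has the same gradient as $p$, satisfies
\begin{equation}
\label{E41}
|q-p_1|\lesssim K^2\ \text{ in }B_{3/2},\qquad\norm{q}_{L^2(B_{3/2})}\lesssim KE.
\end{equation}

\item
We localize the equation.
Fix a cutoff function $\phi\in C_0^\infty(Q_{3/2})$ equal to $1$ on $Q_1$, and put $u=\phi v$.
Then $\divg u=v\cdot\nabla\phi$ and
\begin{equation}
\label{E42}
\partial_tu+(1-\Delta)u+v\cdot\nabla u+\nabla(\phi q)=f,
\end{equation}
where
\[f=(\partial_t\phi+\phi-\Delta\phi+v\cdot\nabla\phi)v-2\nabla\phi\cdot\nabla v+q\nabla\phi.\]
By Step 1, at almost every time,
\begin{equation}
\label{E43}
\norm{f}_2+\norm{\phi q}_2+\norm{u\otimes v}_2\lesssim KE,\qquad
\norm{u}_{H^1}+\norm{\divg u}_{H^1}\lesssim E.
\end{equation}
Since $v\cdot\nabla u=\divg(u\otimes v)$, it follows that $u\in L^2_tH^1_x$ and $\partial_tu\in L^2_tH^{-1}_x$.

\item
We take $s=1/(2C_0K)$, with $C_0$ from Lemma \ref{T31}, and test \eqref{E42} with $Wu\in L^2_tH^1_x$.
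The operator $W$ is symmetric and $u$ has compact support in time, so mollification in time shows that $\int\ip{\partial_tu}{Wu}dt=0$.
Also $\ip{(1-\Delta)u}{Wu}\ge\cD(u)$.
Therefore
\[\int\cD(u)\,dt\le\int\Big(|\ip{v\cdot\nabla u}{Wu}|+|\ip{f}{Wu}|+|\ip{\phi q}{W\divg u}|\Big)dt.\]
By Lemma \ref{T31}, the first term in the integrand is at most $\cD(u)/2$.
It can be absorbed, because $\int\cD(u)\,dt$ is finite.
Since $w_k\le2^k$, we have $\norm{Wg}_2\le\norm{g}_{H^1}$ for every $g\in H^1$.
So the other two terms are $\lesssim KE^2$ by \eqref{E43}.
Thus $\int\cD(u)\,dt\lesssim K^3Y^2$ uniformly in $n$.
Letting $n\to\infty$, we obtain by monotone convergence
\begin{equation}
\label{E44}
\int\norm{u}_{H^{1+s}}^2dt\lesssim K^3Y^2.
\end{equation}
Now apply Lemma \ref{T32} to $u(t)$.
Since $u=v$ on $Q_1$ and $K^s\le K^{1/K}\le2$, we get
\[\int_{Q_1}|\nabla v|^{2+s}\le C_1K^3Y^2\]
with an absolute constant $C_1$, which we take at least $e^2$.
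This is \eqref{E14}.

\item
It remains to recover the constants in \eqref{E13}.
Put
\[L=\frac{\log(C_1K^3)}{2s}=C_0K\log(C_1K^3).\]
For $0\le\delta\le s$, H\"older's inequality gives
\[\int_{Q_1}|\nabla v|^{2+\delta}\le(Y^2)^{1-\delta/s}(C_1K^3Y^2)^{\delta/s}
=(e^{L\delta}Y)^2\le(e^{L\delta}Y)^{2+\delta}.\]
We have $1/s\le L\lesssim K^{10/9}=M^{5/9}$.
Choose an absolute constant $C$ such that $CM^{5/9}\ge2L+1$ for all $M\ge1$.
Then $\delta_0\le1/L\le s$, and for $0\le\delta<\delta_0$,
\[e^{L\delta}\le e^{\delta/\delta_0}\le\Big(1-\frac\delta{\delta_0}\Big)^{-1}
=\Big(1+\frac\delta2-\frac\delta2CM^{5/9}\Big)^{-1}.\]
\end{enumerate}

This proves \eqref{E13}, and with it Theorem \ref{T11}.

\begin{rem}
Suppose that $T<\infty$ and that \eqref{E31} holds for all radii at almost every time.
By \eqref{E51} below, this is so when $v\in L^\infty(0,T;L^{3,w})$.
Then no spatial cutoff is needed.
Lemma \ref{T32} gives $v\in L^4(\Omega_T)$, and we may take $\phi=\phi(t)$, vanishing near $t=0$ and equal to $1$ for $t\ge t_0$.
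In Step 3 the pressure drops out, $f=(\phi'+\phi)v$, and the time derivative contributes a non-negative term to the left side.
Hence $\nabla v\in L^{2+s}(\R^3\times(t_0,T))$ for every $t_0>0$.
This recovers \cite[Corollary 1]{B} without the assumption that $v$ is smooth before time $T$.
\end{rem}

\section{Proof of Theorem \ref{T12}}
\label{S5}

This section uses two classical results that were not needed for Theorem \ref{T11}.
One is the boundedness of $R_iR_j$ on $L^m(\R^3)$ for $1<m<\infty$.
The other is the following regularity criterion \cite{CKN,Lin,LS}.

\begin{lem}
\label{T51}
There is an absolute constant $\varepsilon>0$ with the following property.
Let $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $q\in L^{3/2}$ solve \eqref{E11} in $Q(z,r)$, and suppose that
\begin{equation}
\label{E50}
2\int|\nabla v|^2\psi\le\int\Big(|v|^2(\partial_t\psi+\Delta\psi)+(|v|^2+2q)\,v\cdot\nabla\psi\Big)
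\end{equation}
for all non-negative $\psi\in C_0^\infty(Q(z,r))$.
If
\[r^{-2}\int_{Q(z,r)}\big(|v|^3+|q|^{3/2}\big)<\varepsilon,\]
then $v$ is essentially bounded near $z$.
\end{lem}

The criterion is usually stated for a backward cylinder, and gives boundedness in the backward cylinder of half the radius.
To obtain the form above, apply it with radius $r/2$ and top centre $(x,t+r^2/32)$.

\begin{enumerate}[\bf Step 1)]
\item
We first record the integrability of the velocity and the pressure.
Both \eqref{E11} and \eqref{E12} are invariant under the scaling $v\mapsto Rv(Rx,R^2t)$.
Hence \eqref{E44} and the first inequality of Lemma \ref{T32} show that $v\in L^{4+2s}_{\rm loc}(\Omega_T)$.

By scaling and a finite covering of $F$, it suffices to bound the Minkowski dimension of $\cS\cap Q_{1/2}$ in the setting of Section \ref{S4}.
There $p_1\in L^{2+s}(Q_1)$ by the boundedness of $R_iR_j$, so \eqref{E41} gives
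\[G:=(|v|^2+|q|)^{2+s}\in L^1(Q_1).\]
In particular, $v\otimes v$ and $q$ belong to $L^2(Q_1)$.
We may therefore test \eqref{E11} with $\psi v$ for $\psi\in C_0^\infty(Q_1)$, and \eqref{E50} holds with equality.

\item
We count singular cylinders.
Let $z\in\cS\cap Q_{1/2}$ and $0<r<1/2$, so that $Q(z,r)\subset Q_1$.
By Lemma \ref{T51} and H\"older's inequality,
\[\varepsilon\le r^{-2}\int_{Q(z,r)}(|v|^2+|q|)^{3/2}
\lesssim\Big(r^{2s-1}\int_{Q(z,r)}G\Big)^{3/(4+2s)}.\]
Thus $r^{1-2s}\lesssim\int_{Q(z,r)}G$, and a disjoint family of such cylinders has $\lesssim r^{2s-1}\norm{G}_{L^1(Q_1)}$ members.
If $\{Q(z_j,r)\}$ is a maximal such family, the cylinders $Q(z_j,2r)$ cover $\cS\cap Q_{1/2}$.
Hence
\[\overline{\dim}_\cM(\cS\cap Q_{1/2})\le1-2s.\]
The Hausdorff bound follows, since $\dim_\cH\le\overline{\dim}_\cM$ and $\Omega_T$ is a countable union of compact sets.

\item
Finally, if $\norm{v(t)}_{L^{3,w}}\le N$, then for every $x$ and $R$,
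\begin{equation}
\label{E51}
\int_{B(x,R)}|v(y,t)|^2dy\le\int_0^{N/R}2h\,|B_R|\,dh+\int_{N/R}^\infty2N^3h^{-2}dh\le7N^2R.
\end{equation}
So a bound $N$ in $L^\infty(0,T;L^{3,w})$ implies \eqref{E12} with $M=\max\{1,7N^2\}$.
\end{enumerate}

Theorem \ref{T12} is proved.

\end{document}
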